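\documentclass[11pt]{amsart}

\usepackage{times,amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}

\title[Interpolation and sampling by absorption]{Interpolation and Sampling on Hypersurfaces in the Bergman Ball by Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sC}{{\mathscr C}}
\newcommand{\sd}{{\mathscr D}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\so}{{\mathscr O}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
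\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}

\begin{document}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\C^n$, and write $\rho=1-|z|^2$ and $dd^c=\ii\di\dbar$. The Bergman metric of $B$ has K\"ahler form
\[
\omega_B=(n+1)\beta,\qquad\text{where}\quad \beta=-dd^c\log\rho .
\]
Fix a weight $\kappa\in\sC^2(B)$ and a smooth closed hypersurface $W=\{T=0\}$, where $T\in\so(B)$ and $dT\neq0$ along $W$. For $\Omega\subset B$ put
\[
\|F\|_\Omega^2=\int_\Omega|F|^2e^{-\kappa}\omega_B^n,\qquad \|f\|_W^2=\int_W|f|^2e^{-\kappa}\omega_B^{n-1}.
\]
The holomorphic functions of finite norm on $B$ and on $W$ form the spaces $\sh^2(B,\kappa)$ and $\fH^2(W,\kappa)$.

\begin{defn}
$W$ is an \emph{interpolation hypersurface} if every element of $\fH^2(W,\kappa)$ is the restriction of an element of $\sh^2(B,\kappa)$. It is a \emph{sampling hypersurface} if $\|F\|_W\simeq\|F\|_B$ on $\sh^2(B,\kappa)$.
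\end{defn}

Let $F_z$ be the standard involution of $B$ exchanging $0$ and $z$. Let $u_r(z)$ be the mean of $u_0=\log|T|^2$ over $E(z,r)=F_z(B(0,r))$ with respect to $\omega_B^n$. The \emph{total density tensor} of $W$ is
\[
\Upsilon_r=dd^cu_r .
\]
Its coefficients are locally bounded (Lemma \ref{tensor}), and inequalities involving it are meant almost everywhere. The following densities were introduced by Forg\'acs and Varolin \cite{fv}. Note that $n\beta=\frac n{n+1}\omega_B$.

\begin{defn}\label{densities}
Let $\sP_W(B)$ be the set of positive $(n-1,n-1)$-forms $\theta$ such that
\begin{enumerate}
\item[(a)] $\theta\wedge\omega_B\ge c\rho^n\omega_B^n$ for some $c>0$,
\item[(b)] for each $\ve\in(0,1)$ there is $C$ with $\Upsilon_\ve\wedge\theta\le C\,\Upsilon_\ve\wedge\omega_B^{n-1}$, and
\item[(c)] $dd^c\theta=0$.
\end{enumerate}
Set
\[
\sd^+[\theta]=\limsup_{r\to1}\sup_B\frac{(\Upsilon_r+n\beta)\wedge\theta}{dd^c\kappa\wedge\theta},\qquad
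\sd^-[\theta]=\liminf_{r\to1}\inf_B\frac{(\Upsilon_r+n\beta)\wedge\theta}{dd^c\kappa\wedge\theta},
\]
and let $\sd_B^\pm(W,\kappa)$ be the supremum of $\sd^\pm[\theta]$ over $\theta\in\sP_W(B)$.
\end{defn}

\begin{rmk}
Positivity of $\theta$ is tacit in \cite{fv}. This does not affect Theorems \ref{interp-thm} and \ref{counter-thm} below, whose proofs use only smooth, strictly positive members of $\sP_W(B)$.
\end{rmk}

As in \cite{fv}, we assume throughout that $W$ is uniformly flat (Definition \ref{flat}) and that
\begin{equation}\label{curv}
C^{-1}\omega_B\le dd^c\kappa\le C\omega_B .
\end{equation}
The two main theorems of \cite{fv} assert that $\sd_B^+<1$ implies interpolation and that $\sd_B^->1$ implies sampling. Our main purpose is to give a short proof of the first, at full strength.

\begin{thm}\label{interp-thm}
If $\sd_B^+(W,\kappa)<1$, then $W$ is an interpolation hypersurface.
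\end{thm}

We do not prove the second as stated, because it is false.

\begin{thm}\label{counter-thm}
Let $n=2$ and $W=\{z_2=0\}$. There is a smooth weight $\kappa$ satisfying \eqref{curv} such that $\sd_B^-(W,\kappa)>1$ and $z_2\in\sh^2(B,\kappa)$. In particular, $W$ is not a sampling hypersurface.
\end{thm}

In its place we prove the following result, by the same tube estimate that gives Theorem \ref{interp-thm}.

\begin{thm}\label{samp-thm}
Let $p\ge0$, and let $\theta$ be a smooth positive $(n-1,n-1)$-form with $dd^c\theta\le0$ and $\theta\wedge\omega_B\simeq\rho^p\omega_B^n$. If
\[
(\Upsilon_r+p\beta)\wedge\theta\ge D\,dd^c\kappa\wedge\theta
\]
for some $r<1$ and $D>1$, then $W$ is a sampling hypersurface.
\end{thm}

\begin{cor}\label{samp-cor}
$W$ is a sampling hypersurface in each of the following cases.
\begin{enumerate}
\item[1.] $n=1$ and $\sd_B^-(W,\kappa)>1$.
\item[2.] $\sd^-[\theta]>1$, where $\theta$ is $\omega_B^{n-1}$ or a unitary image of $\theta_0=\bigwedge_{j\ge2}\ii\,dz_j\wedge d\bar z_j$.
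\item[3.] For some smooth closed $\theta\simeq\omega_B^{n-1}$, the inequality $\sd^-[\theta]>1$ holds with $\beta$ in place of $n\beta$.
\end{enumerate}
\end{cor}

In the disk, theorems of this kind are due to Seip \cite{seip} and to Berndtsson and Ortega-Cerd\`a \cite{bo}. For hypersurfaces in $\C^n$ they are due to Ortega-Cerd\`a, Schuster and Varolin \cite{osv}. Two routes to Theorem \ref{interp-thm} have been proposed. That of \cite{fv} adapts the proof of the Ohsawa--Takegoshi theorem \cite{ot}, through the twisted Bochner--Kodaira identity. That of \cite{osv}, which is pointed out in \cite{fv} as an alternative for the ball, builds local extensions with bounds and glues them by solving a Cousin problem with bounds. In $\C^n$ one can also quote an $L^2$ extension theorem, as Pingali and Varolin do \cite{pv}. In the ball the Ricci term in that theorem costs $(n+1)\beta$, while only $n\beta$ is available; see also \cite{v}.

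The proof given here needs no twisted identity, no local extensions and no gluing. Take any holomorphic extension $H$ of $f$. H\"ormander's theorem produces another extension, whose squared norm is at most $C\ve^{-3}$ times the mass of $H$ in the $\ve$-tube about $W$. By the Schwarz lemma, that mass is at most $C\ve^2\|f\|_W^2+C\ve^4\|H\|^2$. Since $4>3$, the term containing $H$ can be absorbed, and so the best extension is controlled by $f$.

The individual devices are known. Absorbing a Taylor remainder is how sampling is proved in \cite{bo} and \cite{fv}, and our proof of Theorem \ref{samp-thm} follows that scheme. What we add is the use of absorption for extension. The weight $\log(e^s+\ve^2)$ of Section \ref{interp-section} is standard in extension theory, and Chen \cite{chen} also uses it with H\"ormander's theorem alone. The gain of one $\beta$, of Donnelly--Fefferman type \cite{df}, comes from the trick of Berndtsson and Charpentier \cite{bc}. The final iteration is borrowed from elliptic regularity theory \cite{gg}.

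\begin{rmk}
References to \cite{fv} are to its arXiv text. The sampling argument there uses a weight $e^{-\psi}$ containing the unbounded factor $\rho^{-n}$. That factor is lost when $e^{-\psi}$ is estimated by $e^{-\kappa}$ in the concluding part of the proof.
\end{rmk}

Sections \ref{bg-section}--\ref{interp-section} prove Theorem \ref{interp-thm}. The last two sections concern sampling.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Averages in Bergman geometry}\label{bg-section}

\subsubsection*{Notation}
The facts in this paragraph are standard; see \cite{rudin,stoll}. The function $\delta(z,w)=|F_z(w)|$ is an invariant metric on $B$, as is $\artanh\delta$, and
\begin{equation}\label{dist}
1-\delta(z,w)^2=\frac{\rho(z)\rho(w)}{|1-\langle z,w\rangle|^2}.
\end{equation}
The form $\omega_B^n$ is a constant multiple of $\rho^{-n-1}dV$, where $dV$ is Lebesgue measure, and $|\di\log\rho|_\beta=|z|<1$. We write $\Delta$ for the $\beta$-trace of $dd^c$, and $M_t\phi(z)$ for the mean of $\phi$ over $E(z,t)$. The operator $M_t$ commutes with automorphisms and with $\Delta$, and it fixes pluriharmonic functions.

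Thus $u_t=M_tu_0$. With $V(t)$ the volume of $E(z,t)$, put
\[
A_t(z)=\int_{W\cap E(z,t)}\omega_B^{n-1}\qquad\text{and}\qquad\mu_t=\frac{A_t}{V(t)}.
\]
Constants $c,C>0$ may depend on $n$, $W$, $\kappa$, and on $r$ and $\theta$ once these are fixed. They never depend on points, on holomorphic functions, or on the parameters $\ve$ and $\eta$.

\subsubsection*{The density tensor}

\begin{lem}\label{tensor}
Let $0<t\le r<1$.
\begin{enumerate}
\item[1.] $u_0\le u_t\le u_r\le u_t+C_{t,r}A_r$.
\item[2.] $\Delta u_t=c_n\mu_t$ with $c_n>0$, and $\pm\Upsilon_t\le C_r\,\mu_t\,\beta$.
\end{enumerate}
In particular $u_t\in W^{2,q}_{\rm loc}$ for all $q<\infty$, so $u_t$ is $\sC^1$.
\end{lem}

\begin{proof}
1. Let $m(\tau)$ be the mean of $u_0\circ F_z$ over the sphere of radius $\tau$. By Jensen's formula, $m'(\tau)$ is a positive constant times $\tau^{1-2n}$ times the Euclidean area of $F_z(W)\cap B(0,\tau)$. So $m$ increases, and $m(r)-m(\tau)\le C_rA_r(z)\tau^{1-2n}$ for $\tau\le r$. Now average against $\tau^{2n-1}(1-\tau^2)^{-n-1}d\tau$.

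2. The identity follows from the Poincar\'e--Lelong formula, since $\Delta M_t=M_t\Delta$. For the inequality, let $\phi$ be smooth and plurisubharmonic. The automorphism
\begin{equation}\label{mobius}
\Phi_\zeta(w)=\frac{\big(\zeta+w_1,\ \sqrt{1-|\zeta|^2}\,(w_2,\dots,w_n)\big)}{1+\bar\zeta w_1}
\end{equation}
maps $B(0,t)$ onto $E(\zeta e_1,t)$. With $R=\sum w_j\di_j$, the chain rule gives, at $\zeta=0$,
\[
\di_\zeta\di_{\bar\zeta}\,\phi(\Phi_\zeta(w))=\phi_{1\bar1}+|w_1|^2\sum_{j,k}\phi_{j\bar k}w_j\bar w_k-2\re R(w_1\phi_1)-\re\sum_{j\ge2}w_j\phi_j .
\]
Integrate over $B(0,t)$ against $\rho^{-n-1}dV$. Since $\ii(R-\bar R)$ generates rotations, we may replace $R$ by $\bar R$. The function $k=((1-t^2)^{-n}-\rho^{-n})/n$ vanishes on $\di B(0,t)$ and has $\di_{\bar j}k=-w_j\rho^{-n-1}$, so we may replace $w_j\phi_j\rho^{-n-1}$ by $k\phi_{j\bar j}$. Only mixed second derivatives of $\phi$ now remain, with coefficients bounded in terms of $r$. Hence $|(M_t\phi)_{1\bar1}(0)|\le C_rM_t(\Delta\phi)(0)$, and by invariance
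\[
\pm dd^cM_t\phi\le C_r(\Delta M_t\phi)\,\beta .
\]
Apply this to $\phi=\log(|T|^2+\nu)$ and let $\nu\to0$. The regularity of $u_t$ follows because $\mu_t$ is locally bounded.
\end{proof}

\subsubsection*{A weighted Schwarz lemma}

\begin{lem}\label{schwarz}
Let $\eta\le1/2$, $F\in\so(E(w,\eta))$ and $S=|F|^2e^{-\kappa}$. For $z\in E(w,\eta/2)$,
\[
S(z)\le C\eta^{-2n}\|F\|^2_{E(w,\eta)}\qquad\text{and}\qquad
S(z)\le CS(w)+C\delta(z,w)^2\eta^{-2n-2}\|F\|^2_{E(w,\eta)} .
\]
\end{lem}

\begin{proof}
Since \eqref{curv} is invariant, we may take $w=0$. On $B(0,1/2)$ the function $Se^{C|z|^2}$ is plurisubharmonic, which gives the first estimate. Next restrict to the disk of radius $1/2$ in the complex line through $0$ and $z$. There $\kappa$ has bounded Laplacian, and subtracting its Green potential gives $\kappa=2\re G+O(1)$ with $G$ holomorphic. Thus $S\simeq|g|^2$ for $g=Fe^{-G}$. Apply the Schwarz lemma to $g-g(0)$ on the disk of radius $\eta/2$, bounding $g$ by the first estimate.
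\end{proof}

\section{Uniform flatness}\label{uf-section}

\begin{defn}\label{flat}
$W$ is \emph{uniformly flat} if there is $\ve_0\in(0,1)$ such that every $z$ with $\delta(z,W)<\ve_0$ has exactly one nearest point $w_z\in W$.
\end{defn}

An automorphism puts any $w\in W$ in \emph{standard position}, meaning that $w=0$ and $T_0W=\{x_n=0\}$. We write $x=(x',x_n)$ and $a=\ve_0/4$. The next lemma is the analogue of a property of flat hypersurfaces in $\C^n$ stated in \cite{osv}, and of Federer's description of sets of positive reach \cite{fed}.

\begin{lem}\label{graph}
In standard position, $W\cap\{|x'|<a,\ |x_n|<a\}$ is the graph $x_n=h(x')$ of a holomorphic function on $\{|x'|<a\}$, and $|h(x')|\le|x'|$.
\end{lem}

\begin{proof}
The \emph{normal disk} at $w$ is the set that becomes $\{te_n\ ;\ |t|<\ve_0\}$ in standard position. These disks form a bundle $N$ over $W$ of real dimension $2n$. If $\delta(z,W)<\ve_0$, then differentiating \eqref{dist} along $W$ shows that $z$ lies on the normal disk at $w_z$. Uniqueness makes $w_z$ continuous in $z$. So $z\mapsto(w_z,z)$ is a continuous injection into $N$, and its image is open by invariance of domain. The image is also closed, being defined by $\delta(z,w)=\delta(z,W)$, and it meets every disk. Hence it is all of $N$.

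In standard position this says that $\delta(x,te_n)\ge|t|$ for $x\in W$ and $|t|<\ve_0$. By \eqref{dist}, $1-|x|^2\le|1-\bar tx_n|^2$. Choosing the argument of $t$ and letting $|t|\to\ve_0$, we get
\[
\ve_0|x_n|\le|x|^2,\qquad x\in W .
\]
So $T$ has no zeros with $|x'|\le a$ and $|x_n|=a$, and the only zero of $T(0,\cdot)$ in $|x_n|\le a$ is the simple zero at $0$. By the argument principle $T(x',\cdot)$ has exactly one zero $h(x')$ in that disk, and $h$ is holomorphic. The bound on $h$ is the Schwarz lemma.
\end{proof}

Fix $r<1$ and put
\[
s=u_0-u_r\le0 .
\]
In the next proof, the idea of passing to a small radius and then using the equation of the graph is taken from \cite{pv}.

\begin{lem}\label{s-lem}
There are constants $c,C,K$ such that, for all sufficiently small $\ve>0$,
\begin{enumerate}
\item[1.] $A_r\le C$ on $B$,
\item[2.] $\mu_{K\ve}\ge c\ve^{-2}$ on $\{e^s<\ve^2\}$, and
\item[3.] $\log\ve^2-C\le u_\ve-u_r\le0$ on $B$.
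\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{graph} and the Cauchy estimates, $A_{a/2}\le C$ on $W$. A volume count shows that $W\cap E(z,r)$ is covered by a bounded number of balls of radius $a/2$ centered on $W$. This proves 1.

Let $t=\min(r,a/2)$ and $\ve\le t$. We claim that
\begin{equation}\label{lower}
u_0-u_t\ge\log\delta(\cdot,W)^2\qquad\text{and}\qquad u_\ve-u_t\ge\log\ve^2-C .
\end{equation}
If $\delta(z,W)\ge t$, both left sides vanish at $z$. Otherwise put $w_z$ in standard position, so that $z=(0,z_n)$, $|z_n|=\delta(z,W)$ and $E(z,t)\subset B(0,a)$. The left sides are unchanged when $T$ is multiplied by a zero-free holomorphic function on $B(0,a)$, so we may take $T=x_n-h(x')$. Then $|T|\le1$, so $u_t(z)\le0$, while $u_0(z)=\log|z_n|^2$. This gives the first inequality. For the second, $E(z,\ve)$ lies in $\{|x'|<2\ve\}$, and integrating first in $x_n$ shows that $\log^+(\ve^2/|T|^2)$ has integral at most $C\ve^{2n}$ there. Hence $u_\ve(z)\ge\log\ve^2-C$.

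By part 1 and Lemma \ref{tensor}, $0\le u_r-u_t\le C$ and $u_\ve\le u_r$. So \eqref{lower} gives 3. It also shows that $e^{s(z)}<\ve^2$ implies $\delta(z,W)<K\ve/2$ for a suitable $K$. In that case $E(z,K\ve)\supset E(w_z,K\ve/2)$, which contains the graph over $\{|x'|<K\ve/4\}$. Thus $A_{K\ve}(z)\ge c\ve^{2n-2}$, which is 2.
\end{proof}

The following estimate is used for both interpolation and sampling.

\begin{lem}[Tube estimate]\label{tube}
Let $\Omega\subset B$ be open and $0<2\ve\le\eta\le1/4$. If $F$ is holomorphic on $\Omega'=\{\delta(\cdot,\Omega)<2\eta\}$, then
\[
\int_\Omega|F|^2e^{-\kappa}\mu_\ve\,\omega_B^n\le C\int_{W\cap\Omega'}|F|^2e^{-\kappa}\omega_B^{n-1}+C\ve^2\eta^{-2n-2}\|F\|^2_{\Omega'} .
\]
\end{lem}

\begin{proof}
By Fubini's theorem, the left side is the integral over $w\in W$ of $V(\ve)^{-1}\|F\|^2_{\Omega\cap E(w,\ve)}$. Only points with $\delta(w,\Omega)<\ve$ contribute, and for these $E(w,\eta)\subset\Omega'$. By Lemma \ref{schwarz} the integrand is at most
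\[
C|F(w)|^2e^{-\kappa(w)}+C\ve^2\eta^{-2n-2}\|F\|^2_{E(w,\eta)} .
\]
Integrate in $w$, using Fubini's theorem again and $A_\eta\le A_{1/4}\le C$.
\end{proof}

\section{The upper density condition, pointwise}\label{dens-section}

Definition \ref{densities} allows the radius $r$ to depend on the test form. The only purpose of this section is to remove that dependence.

\begin{lem}\label{pointwise}
If $\sd^+_B(W,\kappa)<1$, then there are $r<1$ and $c>0$ such that
\begin{equation}\label{hyp}
dd^c\kappa-\Upsilon_r\ge(n+2c)\beta .
\end{equation}
\end{lem}

\begin{proof}
Choose $D$ with $\sd_B^+<D<1$, and let $P_r=\Upsilon_r+n\beta-D\,dd^c\kappa$. By Lemma \ref{tensor}.2, every smooth closed form $\theta\simeq\beta^{n-1}$ belongs to $\sP_W(B)$. For each such $\theta$, therefore,
\begin{equation}\label{test}
P_r\wedge\theta\le0\qquad\text{for all $r$ close to }1 .
\end{equation}
By \eqref{curv} it suffices to show that, given $\gamma>0$, we have $P_r\le\gamma\beta$ for some $r$. If $n=1$ this is \eqref{test} with $\theta=1$.

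Let $n\ge2$ and suppose the claim fails. Take $r_j\to1$ and Lebesgue points $z_j$ of $P_{r_j}$ at which its largest $\beta$-eigenvalue $p_j$ exceeds $\gamma$. Since $\Delta u_r\ge0$, the trace of $P_r$ is bounded below uniformly in $r$. Hence $|P_{r_j}(z_j)|_\beta\le Cp_j$. Choose an automorphism $g_j$ taking $z_j$ to $0$ and the corresponding eigendirection to that of $e_1$. Let $\theta_j=n!\,g_j^*\theta_0$, with $\theta_0$ as in Corollary \ref{samp-cor}. Then $P_{r_j}\wedge\theta_j=p_j\beta^n$ at $z_j$. Moreover $dd^c|z|^2\le\rho\beta$ and $n\ge 2$, so
\[
0\le\theta_j\le Ce^{-2\ell(\cdot,z_j)}\beta^{n-1},\qquad\text{where }\ell=\artanh\delta .
\]

Fix a small $\nu>0$. If $(z_j)$ has a limit point in $B$, pass to a subsequence with $g_j\to g$, and let $\theta=\nu\beta^{n-1}+n!\,g^*\theta_0$. Otherwise, pass to a subsequence with $\ell(z_j,z_k)\ge L(j+k)$ for $j\ne k$, where $L$ is large in terms of $\nu$, and let $\theta=\nu\beta^{n-1}+\sum_j\theta_j$. This sum is bounded, because any point has $\ell(\cdot,z_j)\ge Lj$ for all but at most one $j$. It is smooth and closed, being a locally bounded sum of squared moduli of holomorphic forms.

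In both cases $\theta\simeq\beta^{n-1}$, and $|\theta-\theta_j|_\beta\le C\nu$ at $z_j$ for large $j$. Thus $P_{r_j}\wedge\theta\ge(1-C\nu)p_j\beta^n>0$ at $z_j$, contradicting \eqref{test}.
\end{proof}

\section{Interpolation}\label{interp-section}

We use two classical results.

\smallskip
\noindent{\sc Cartan's theorem.} Every holomorphic function on $W$ has a holomorphic extension to $B$.

\smallskip
\noindent{\sc H\"ormander's theorem} (\cite{hor}; for singular weights see \cite{dem}). Let $\Omega$ be a ball and $\Psi$ a plurisubharmonic function on $\Omega$ with $dd^c\Psi\ge\Theta$, where $\Theta$ is a continuous positive definite $(1,1)$-form. If $g$ is a $\dbar$-closed $(0,1)$-form and the right side below is finite, then $\dbar v=g$ has a solution with
\[
\int_\Omega|v|^2e^{-\Psi}dV\le\int_\Omega|g|^2_\Theta\, e^{-\Psi}dV .
\]

\subsection{Improving an extension}

Fix $r$ and $c$ as in \eqref{hyp}, and let $\Omega_t=B(0,\tanh t)$.

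\begin{prop}\label{improve}
Let $H$ be holomorphic near $\overline{\Omega_t}$, and let $0<\ve\le1$. There is $F\in\so(\Omega_t)$ with $F=H$ on $W\cap\Omega_t$ and
\[
\|F\|^2_{\Omega_t}\le C\ve^{-3}\|H\|^2_{\Omega_t\cap\{e^s<\ve^2\}},
\]
where $C$ does not depend on $t$, $\ve$ or $H$.
\end{prop}

\begin{proof}
By \eqref{curv} and \eqref{hyp} there is $\gamma\in(0,1/2]$ with $\gamma\Upsilon_r\le c\beta$. Let
\[
\Psi=\kappa+(n-1)\log\rho+s+\gamma\log(e^s+\ve^2).
\]
We have $dd^cs=2\pi[W]-\Upsilon_r$ and
\[
dd^c\log(e^s+\ve^2)=-\frac{e^s}{e^s+\ve^2}\Upsilon_r+\frac{\ve^2e^s}{(e^s+\ve^2)^2}\ii\,\di s\wedge\dbar s .
\]
Hence \eqref{hyp} gives
\[
dd^c\Psi\ge\Theta:=(1+c)\beta+\frac{\gamma\ve^2e^s}{(e^s+\ve^2)^2}\ii\,\di s\wedge\dbar s .
\]
The form $\Theta$ is continuous, since $e^s=|T|^2e^{-u_r}$ and $u_r$ is $\sC^1$.

Let $\chi=\chi_0(s-\log\ve^2)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. The form $g=H\dbar\chi$ vanishes unless $e^s\simeq\ve^2$. Where $e^s\simeq\ve^2$ we have $\Theta\ge C^{-1}\ii\,\di s\wedge\dbar s$, so $|g|_\Theta\le C|H|$.

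Let $v$ be the solution of $\dbar v=g$ of least norm in $L^2(\Omega_t,\rho^{-1}e^{-\Psi}dV)$. It exists by H\"ormander's theorem, as $\rho$ is bounded below on $\Omega_t$. Then $v/\rho$ is orthogonal to the holomorphic functions in $L^2(\Omega_t,e^{-\Psi}dV)$, so it is the least solution there of its own $\dbar$-equation. Writing $\|\cdot\|_\Psi$ for the norm of that space, with forms measured by $\Theta$, H\"ormander's theorem gives
\[
\|v/\rho\|_\Psi\le\big\|(g-v\,\dbar\log\rho)/\rho\big\|_\Psi\le\|g/\rho\|_\Psi+(1+c)^{-1/2}\|v/\rho\|_\Psi .
\]
Therefore $\|v/\rho\|_\Psi\le C\|g/\rho\|_\Psi$. Up to a constant factor,
\[
\rho^{-2}e^{-\Psi}dV=e^{-s}(e^s+\ve^2)^{-\gamma}\,e^{-\kappa}\omega_B^n .
\]
The factor $e^{-s}(e^s+\ve^2)^{-\gamma}$ is at least $1/2$ everywhere, and at most $C\ve^{-3}$ where $g\neq0$. So the holomorphic function $F=\chi H-v$ satisfies the stated bound. Near $W$ the function $v=H-F$ is holomorphic and $|v/T|^2$ is locally integrable, so $v=0$ on $W$.
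\end{proof}

\subsection{The proof of Theorem \ref{interp-thm}}

Let $f\in\fH^2(W,\kappa)$, and set
\[
N(t)=\inf\big\{\|F\|^2_{\Omega_t}\ ;\ F\in\so(\Omega_t),\ F=f\text{ on }W\cap\Omega_t\big\}.
\]
This function is nondecreasing, and it is finite by Cartan's theorem.

Let $0<\tau\le1$, and let $H$ be any extension of $f$ to $\Omega_{t+\tau}$. With $\eta=\tau/4$, the $2\eta$-neighborhood of $\Omega_t$ lies in $\Omega_{t+\tau}$. Put $m=2n+2$. If $\ve/\tau$ is sufficiently small, then Proposition \ref{improve}, Lemma \ref{s-lem}.2 and Lemma \ref{tube} give
\[
N(t)\le C\ve^{-1}\int_{\Omega_t}|H|^2e^{-\kappa}\mu_{K\ve}\,\omega_B^n
\le C\ve^{-1}\|f\|_W^2+C\ve\tau^{-m}\|H\|^2_{\Omega_{t+\tau}} .
\]
Take the infimum over $H$, and let $\ve$ be a small fixed multiple of $\tau^m$. We obtain
\[
N(t)\le C\tau^{-m}\|f\|_W^2+2^{-m-1}N(t+\tau).
\]
Applying this successively with $\tau=1,\frac12,\frac14,\dots$ yields, for every $J$,
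\[
N(t)\le C\|f\|_W^2\sum_{j<J}2^{-j}+2^{-(m+1)J}N(t+2).
\]
Hence $N(t)\le2C\|f\|_W^2$ for all $t$. Letting $t\to\infty$, Montel's theorem and Fatou's lemma give an extension $F\in\so(B)$ of $f$ with $\|F\|_B^2\le2C\|f\|_W^2$. \qed

\section{Sampling}\label{samp-section}

\subsection{The proof of Theorem \ref{samp-thm}}

Let $0\ne F\in\sh^2(B,\kappa)$. Integrating the first estimate of Lemma \ref{schwarz} over $W$, with $z=w$, and using $A_{1/2}\le C$, we get $\|F\|_W\le C\|F\|_B$.

For the reverse inequality, fix $\alpha\in(1/D,1)$. For small $\ve$ let
\[
\psi=\kappa+p\log\rho+\alpha(u_\ve-u_r)\qquad\text{and}\qquad U=|F|^2e^{-\psi}.
\]
By Lemma \ref{s-lem}.3,
\begin{equation}\label{compare}
|F|^2e^{-\kappa}\le\rho^pU\le C\ve^{-2\alpha}|F|^2e^{-\kappa}.
\end{equation}
The hypothesis, together with \eqref{curv} and Lemma \ref{tensor}.2, gives
\[
-dd^c\psi\wedge\theta\ge\big((\alpha D-1)dd^c\kappa-\alpha\Upsilon_\ve\big)\wedge\theta\ge(c-C\mu_\ve)\rho^p\omega_B^n .
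\]

Let $\zeta_j=\zeta(j+\log\rho)$, where $\zeta$ is smooth and nondecreasing, vanishes exactly on $(-\infty,0]$, and equals $1$ on $[1,\infty)$. The forms $\di\zeta_j$ and $dd^c\zeta_j$ are bounded with respect to $\beta$, uniformly in $j$, and vanish outside $Z_j=\{\rho\le e^{1-j}\}$. Since $dd^cY\ge Y\,dd^c\log Y$ wherever a function $Y$ is positive, we have almost everywhere
\[
dd^c(\zeta_j^2U)\ge-\zeta_j^2U\,dd^c\psi-C\,{\bf 1}_{Z_j}U\beta .
\]
The function $\zeta_j^2U$ is compactly supported and lies in $W^{2,q}$, so
\[
0\ge\int_B\zeta_j^2U\,dd^c\theta=\int_Bdd^c(\zeta_j^2U)\wedge\theta
\ge\int_B\zeta_j^2(c-C\mu_\ve)\rho^pU\omega_B^n-C\int_{Z_j}\rho^pU\omega_B^n .
\]
Let $j\to\infty$; by \eqref{compare} the last integral tends to $0$. Using \eqref{compare} again, and Lemma \ref{tube} with $\Omega=B$ and $\eta=1/4$, we find
\[
\|F\|_B^2\le C\ve^{-2\alpha}\int_B|F|^2e^{-\kappa}\mu_\ve\,\omega_B^n\le C\ve^{-2\alpha}\|F\|_W^2+C\ve^{2-2\alpha}\|F\|_B^2 .
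\]
For small $\ve$ the last term is absorbed. \qed

\subsection{The proof of Corollary \ref{samp-cor}}

The quotient defining $\sd^-[\theta]$ does not change when $\theta$ is multiplied by a positive function. In particular case 1 is contained in case 2.

For case 2 apply Theorem \ref{samp-thm}, with $p=n$, to
\[
\rho^n\omega_B^{n-1}\qquad\text{or}\qquad\frac{\rho}{1-|z_2|^2-\dots-|z_n|^2}\,\theta_0 .
\]
The first form qualifies because $\Delta\rho^n=-n^2\rho^{n+1}\le0$. For the second, the coefficient is superharmonic in $z_1$, and the wedge product with $\beta$ is a constant multiple of $\rho^{-1}dV$.

For case 3 apply Theorem \ref{samp-thm}, with $p=1$, to $\rho\theta$, noting that $dd^c(\rho\theta)=-dd^c|z|^2\wedge\theta\le0$. \qed

\section{Lower density greater than one does not imply sampling}\label{counter-section}

In this section $n=2$. We construct a weight that grows fast enough for the Bergman space to be nontrivial, although its curvature is below the critical value $2\beta$ along the leaves of a holomorphic foliation.

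We use the following known fact: \emph{there is a compact complex surface $X$, with universal cover $B$, that admits a nonconstant holomorphic map to a compact Riemann surface of genus at least $2$.} Such maps were first found by Livn\'e; see \cite{der}. One example is Hirzebruch's ball quotient \cite{hir}, obtained by extracting fifth roots along the six lines of a complete quadrilateral. Three concurrent lines give a map from it onto the Fermat quintic curve.

\subsection{A rank one weight}

Lift the map to a holomorphic function $G$ from $B$ to the unit disk, and put
\[
\phi=-\log(1-|G|^2),\qquad\sigma=dd^c\phi .
\]
The form $\sigma$ is the pullback of the Poincar\'e metric, so it descends to $X$. Hence $0\le\sigma\le C\beta$ and $\sigma\wedge\sigma=0$, and $|\di\phi|_\beta^2=|G|^2\Delta\phi$ is bounded.

\begin{lem}\label{decay}
There are $k\in(0,1)$ and $\ve\in(0,1/4)$ such that $\int_Be^{-k\phi}\rho^{-1-2\ve}dV<\infty$.
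\end{lem}

\begin{proof}
The function $\Delta\phi$ descends to $X$ and has mean $q>0$ there. Solve $\Delta b=\Delta\phi-q$ on $X$, and lift $b$ to $B$. Then $\phi-b$ has bounded gradient and Laplacian $q$. So for small $k$ the function $h=e^{-k(\phi-b)}$ satisfies $\Delta h\le-\nu h$, with $\nu=kq/2$.

Let $m(x)$ be the mean of $h$ over the sphere $|z|^2=x$. It satisfies the same inequality, which reads
\[
\Big(\frac{x^2m'(x)}{1-x}\Big)'\le-\frac{\nu x\,m(x)}{(1-x)^3}.
\]
Thus $m$ decreases, and integration gives
\[
\frac{x^2m'(x)}{1-x}\le-\frac{\nu x^2m(x)}{2(1-x)^2}.
\]
Hence $m(x)\le m(0)(1-x)^{\nu/2}$. Since $b$ is bounded, any $\ve<\min(\nu,1)/4$ works.
\end{proof}

\subsection{The density tensor of a line}

Let $W=\{z_2=0\}$ and $T=z_2$, and put
\[
\tau=\frac{|z_2|^2}{1-|z_1|^2},\qquad Q=\log(1-|z_1|^2)+\tau .
\]
For $w\in W$, formula \eqref{dist} gives
\[
1-\delta(z,w)^2=(1-\tau)\big(1-\delta((z_1,0),w)^2\big).
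\]
So $(z_1,0)$ is the unique point of $W$ nearest to $z$, and $W$ is uniformly flat. The same formula gives $A_r\le A_r(0)$. Since $A_r(0)\simeq(1-r)^{-1}$ and $V(r)\simeq(1-r)^{-2}$ as $r\to1$, we have $\mu_r\to0$ uniformly.

\begin{lem}\label{line}
$\pm dd^cQ\le\beta$, and $|\Upsilon_r-dd^cQ|_\beta\to0$ uniformly as $r\to1$.
\end{lem}

\begin{proof}
The maps \eqref{mobius} and the rotations in $z_2$ preserve $\tau$, and together they act transitively on its level sets. Each of them changes $Q$ and $u_0$, and hence also $u_r$, by the same pluriharmonic function. So $u_r-Q=g(\tau)$ for some function $g$, and it suffices to compute at points $(0,z_2)$.

At such a point $\beta$ is diagonal, with entries $(1-\tau)^{-1}$ and $(1-\tau)^{-2}$. The eigenvalues of $dd^cQ$ are then $\pm(1-\tau)^2$. This proves the first assertion and shows that $\Delta Q=0$.

With $y=\tau g'(\tau)$, the eigenvalues of $dd^c(u_r-Q)$ are $(1-\tau)y$ and $(1-\tau)^2y'$. Their sum is $\Delta u_r=c_2\mu_r$, that is,
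\[
\Big(\frac y{1-\tau}\Big)'=\frac{c_2\mu_r}{(1-\tau)^3}.
\]
Since $u_r$ is $\sC^1$, we have $y(0)=0$, and so $0\le(1-\tau)y\le\frac12c_2\sup\mu_r$. Both eigenvalues therefore tend to $0$ uniformly.
\end{proof}

\subsection{The proof of Theorem \ref{counter-thm}}

With $k$ and $\ve$ from Lemma \ref{decay}, let
\[
\kappa=k\phi-(2-2\ve)\log\rho+Q\qquad\text{and}\qquad\theta=\sigma+\ve\beta .
\]
By Lemma \ref{line}, $(1-2\ve)\beta\le dd^c\kappa\le C\beta$, so \eqref{curv} holds. The form $\theta$ is smooth, closed and comparable to $\beta$, so it belongs to $\sP_W(B)$ by Lemma \ref{tensor}.2. Since $\sigma\wedge\sigma=0$,
\[
k\sigma\wedge\theta=k\ve\,\sigma\wedge\beta\le\ve\,\beta\wedge\theta .
\]
Therefore, uniformly on $B$ as $r\to1$,
\[
(\Upsilon_r+2\beta-dd^c\kappa)\wedge\theta=(\Upsilon_r-dd^cQ+2\ve\beta-k\sigma)\wedge\theta\ge(\ve-o(1))\,\beta\wedge\theta .
\]
This shows that $\sd_B^-(W,\kappa)>1$. On the other hand $|z_2|^2e^{-Q}=\tau e^{-\tau}\le1$, so
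\[
\|z_2\|_B^2\le C\int_Be^{-k\phi}\rho^{-1-2\ve}dV<\infty .
\]
Thus $z_2$ is a nonzero element of $\sh^2(B,\kappa)$ that vanishes on $W$. \qed

\end{document}
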